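# Smaller and more general kernels for vertex deletion parameterized by vertex cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin, Jansen and Pilipczuk gave a general kernelization theorem for vertex deletion parameterized by the size $x$ of a vertex cover, and Jansen and de Kroon extended it. We prove a theorem that strictly contains both and lowers the exponent in every application tabulated in either paper. For example, Perfect Deletion drops from $O(x^5)$ to $O(x^4)$ vertices, and Interval and AT-free Deletion drop from $O(x^9)$ to $O(x^3)$. For classes of bounded VC-dimension, no hypothesis on adjacencies is needed. A matching lower bound shows that the exponent in our theorem is optimal.

## 1. Introduction

Throughout, a *class* $\mathcal G$ is a hereditary graph class containing all edgeless graphs. An instance of $\mathcal G$-Deletion consists of a graph $G$, a vertex cover $X$ of size $x$, and an integer $k\ge0$. The question is whether $G-S\in\mathcal G$ for some set $S$ of at most $k$ vertices. The parameter is $x$.

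An *obstruction* is a vertex-minimal graph outside $\mathcal G$. *Twins* are vertices with the same open neighbourhood. Let $p,\mu\ge1$ be nondecreasing polynomials.

- $p$ is a *size bound* if every obstruction $F$ has at most $p(\mathrm{vc}(F))$ vertices.
- $\mu$ is a *twin bound* if every obstruction $F$ has at most $\mu(\mathrm{vc}(F))$ pairwise twins.

A size bound is a twin bound, but twin bounds can be much smaller. A class closed under adding twins has $\mu=1$. Every $\mathrm{MSO}_1$-definable class has a constant twin bound, because deleting one of sufficiently many twins does not change the truth of a fixed sentence [5].

### Previous results

A graph property $\Pi$ is *characterized by $c$ adjacencies* if, for every $F\in\Pi$ and $v\in V(F)$, there is a set $D\subseteq V(F)\setminus\{v\}$ with $|D|\le c$ such that changing the adjacencies of $v$ outside $D$ preserves membership in $\Pi$. Let $\mathcal G$ be the class of graphs with no induced subgraph in $\Pi$.

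Fomin, Jansen and Pilipczuk [1, Theorem 2] proved that $c$ adjacencies and a size bound $p$ give a kernel with
$$O\big((x+p(x))\,x^c\big)$$
vertices. Jansen and de Kroon [2] obtained the same bound under the weaker hypothesis of *rank-$c$ adjacencies*, recalled in Section 3. To my knowledge, theirs is the strongest general theorem to date.

For lower bounds, Giannopoulou et al. [3] excluded compressions of size $O(x^{c/2-\varepsilon})$ for $K_{c+1}$-Minor-Free Deletion, a problem with $c$ adjacencies, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

### New results

The *dimension* of $\mathcal G$ is the supremum of $|Y|$ over all $H\in\mathcal G$ and $Y\subseteq V(H)$ for which some independent set $W$, disjoint from $Y$, satisfies $\{N(w)\cap Y:w\in W\}=2^Y$. It is at most the usual VC-dimension. It is finite exactly when $\mathcal G$ omits some bipartite graph and some split graph (Section 4).

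**Theorem 1.** Let $c\ge1$. In each case below, $\mathcal G$-Deletion has a kernel with the stated number of vertices. The kernel is an induced subgraph of $G$, with $X$ and $k$ unchanged.

- **(a)** For $c$ adjacencies and twin bound $\mu$: $O(\mu(x)\,x^c\log x)$. With size bound $p$, also $O(p(x)\,x^c)$.
- **(b)** For rank-$c$ adjacencies and size bound $p$: $O((x+p(x))\,x^c)$.
- **(c)** For dimension $d$ and twin bound $\mu$: $O((x+\mu(x))\,x^d)$.
- **(d)** For any family of forbidden subgraphs of maximum degree at most $c$ with boundedly many isolated vertices: $O(x^c)$.
- **(e)** For the following classes: $O(x^e)$, with $e$ as in the last column.

| Class | Previous exponent | New exponent |
|---|---|---|
| bipartite | 3 [1] | 2 |
| chordal | 4 [1] | 2 |
| planar | 5 [1] | 3 |
| $\mathcal F$-minor-free | $\Delta+1$ [1] | $\min(\Delta,s)$ |
| even-hole-free | 4 [2] | 2 |
| wheel-free | 5 [2] | 3 |
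| perfect | 5 [2] | 4 |
| interval; AT-free | 9 [2] | 3 |
| comparability | not treated | 2 |
| permutation; cocomparability; circular-arc | not treated | 3 |
| circle | not treated | 4 |

Here $\mathcal F$ is a finite family of graphs, each with an edge, $\Delta=\max_{F\in\mathcal F}\Delta(F)$, and $s=\min_{F\in\mathcal F}\mathrm{vc}(F)$.

Part (a) improves the theorem of [1] by a factor of order at least $x/\log x$ whenever the twin bound is constant, in particular for every $\mathrm{MSO}_1$-definable class. Part (b) is the theorem of [2], which we recover with the same bound. The table compares against [1, 2]. Some individual minor-closed classes, such as bounded pathwidth [4], have better specialized kernels.

All parts follow from one reduction, Theorem 6. It also covers classes that have rank-$c$ adjacencies for no $c$ (Section 3), and it extends to partition problems (Theorem 7).

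For compression, that is, kernelization into an arbitrary language, finite dimension makes both the adjacency hypothesis and the size bound unnecessary.

**Theorem 2.** If $\mathcal G$ has finite dimension $d$, then $n$-vertex instances of $\mathcal G$-Deletion can be compressed in polynomial time to $O(x^{d+3}+x^d\log n)$ bits. If $\mathcal G$ is recognizable in polynomial time, $O(x^{d+3})$ bits suffice.

**Theorem 3.** Let $c\ge2$ and $\varepsilon>0$. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, deletion to $K_{c+1}$-free graphs has no compression to $O((x+k)^{c+1-\varepsilon})$ bits.

This problem falls under (a), with constant $p$, and under (d). Our kernel for it has $O(x^c)$ vertices and hence $O(x^{c+1})$ bits. So the exponent of its bit size is optimal. The exponent of its vertex count is optimal among kernels whose vertex cover has size $O(x)$.

**Sources of the method.** The reduction combines crown and matching arguments [6, 7] with low-degree encodings of neighbourhoods [2, 8, 9]. The kernels of [1, 2] keep about $k+p(x)$ copies of every witness, so that one survives. We instead attach each witness to a vertex of $X$. A solution that deletes the witness can delete that vertex in its place.

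## 2. The reduction

Fix a field, either a prime field $\mathbb F_q$ or $\mathbb Q$. The field $\mathbb F_2$ suffices for Theorem 1.

Let $H$ have vertex cover $X$. For $u\notin X$, let $a(u)\in\{0,1\}^X$ be the indicator vector of $N(u)$. For a polynomial $f$ in variables indexed by $X$, write $f(u)=f(a(u))$. Let $\varphi_j(u)$ list the values at $a(u)$ of all multilinear monomials of degree at most $j$, including the constant $1$.

Fix an *order* $c\ge1$. An *anchor* $\tau$ is a $0/1$ assignment to a nonempty set of at most $c$ vertices of $X$, called its *support*. Write $|\tau|$ for the size of the support. A vertex $u$ *satisfies* $\tau$ if $a(u)$ extends $\tau$. This event has an indicator polynomial $e_\tau$ of degree $|\tau|$. Put
$$\psi_\tau(u)=e_\tau(u)\,\varphi_{c-|\tau|}(u).$$
A *$\tau$-polynomial* is a product $e_\tau g$ with $\deg g\le c-|\tau|$. As functions of $u$, these are exactly the linear functionals of $\psi_\tau(u)$.

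**Definition.** A *crown of order $c$ and multiplicity $m$* is a set $T\subseteq V(H)\setminus X$ with pairwise disjoint subsets $B_{\tau,i}\subseteq T$, one for each anchor $\tau$ and each $i\in[m]$, such that $\psi_\tau(B_{\tau,i})$ spans $\psi_\tau(T)$. Vertices of $T$ in no $B_{\tau,i}$ are *spare*.

Let $m(\cdot)\ge1$ be nondecreasing, polynomially bounded and computable in polynomial time. A class $\mathcal G$ is *$(c,m)$-reducible* if, for all $H$ and $X$,
$$H-v\in\mathcal G\ \Longrightarrow\ H\in\mathcal G$$
whenever $v$ is spare in a crown of order $c$ and multiplicity at least $m(|X|)$. For $X=\emptyset$ this holds automatically.

**Lemma 4.** In a crown, if a $\tau$-polynomial is nonzero somewhere on $T$, then it is nonzero somewhere on each $B_{\tau,i}$. In particular, if a vertex of $T$ satisfies $\tau$, then each $B_{\tau,i}$ contains a vertex satisfying $\tau$.

*Proof.* A linear functional that vanishes on a set vanishes on its span. For the second statement, use $e_\tau$. ∎

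**Lemma 5.** Given $A\subseteq V(H)\setminus X$ and $m$, one can find in time polynomial in $|V(H)|+m$ pairwise disjoint sets $A_{\tau,i}\subseteq A$, for all anchors $\tau$ and $i\in[m]$, such that:

1. the vectors $\psi_\tau(u)$, $u\in A_{\tau,i}$, are linearly independent;
2. some $T\subseteq A$ is a crown with $B_{\tau,i}=A_{\tau,i}\cap T$, and $A\setminus T\subseteq\bigcup A_{\tau,i}$.

*Proof.* For each $\tau$, take $m$ copies of the linear matroid on $A$ represented by $\psi_\tau$. Let $r_\tau$ be its rank function. The matroid union algorithm finds disjoint independent sets $A_{\tau,i}$ of maximum total size. By the matroid union theorem [10, Chapter 42], some $T\subseteq A$ satisfies
$$\sum_{\tau,i}|A_{\tau,i}|=|A\setminus T|+\sum_{\tau,i}r_\tau(T).$$
The sets contain at most $|A\setminus T|$ elements outside $T$, and $|A_{\tau,i}\cap T|\le r_\tau(T)$. All these inequalities must therefore be equalities, which gives (2). ∎

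**Theorem 6.** If $\mathcal G$ is $(c,m)$-reducible, then $\mathcal G$-Deletion has an induced-subgraph kernel with $O(m(x)x^c)$ vertices.

*Proof.* Apply Lemma 5 to $A=V(G)\setminus X$ with multiplicity $m(x)$, and output
$$G'=G\Big[X\cup\bigcup A_{\tau,i}\Big].$$
There are $O(x^j)$ anchors of size $j$, and their vectors have $O(x^{c-j})$ coordinates. This gives the size bound. By heredity, a solution for $G$ restricts to a solution for $G'$.

Conversely, suppose $G'-S\in\mathcal G$. Form $S'$ from $S\setminus T$ by adding one vertex of the support of $\tau$ for each set $B_{\tau,i}$ that meets $S$. These sets are disjoint subsets of $T$, so $|S'|\le|S|$.

Let $X'=X\setminus S'$. Let $B$ be the union of the sets $B_{\tau,i}$ whose anchors are supported in $X'$. By construction, $B\cap S=\emptyset$. Hence
$$G-S'-(T\setminus B)$$
is an induced subgraph of $G'-S$, and so belongs to $\mathcal G$.

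Add the vertices $v\in T\setminus B$ back one at a time. Each resulting graph has vertex cover $X'$. Linear relations survive when we discard the monomials involving $X\setminus X'$. Thus $B\cup\{v\}$ is a crown with respect to $X'$, of multiplicity $m(x)\ge m(|X'|)$, in which $v$ is spare. Each addition therefore preserves membership in $\mathcal G$, and $G-S'\in\mathcal G$. ∎

Reducibility is also closed under partitioning. Let $\mathcal G_1\circ\dots\circ\mathcal G_q$ be the class of graphs with a vertex partition $V_1,\dots,V_q$ in which each $V_j$ induces a graph of $\mathcal G_j$.

**Theorem 7.** If each $\mathcal G_j$ is $(c_j,m)$-reducible over the same field, then $\mathcal G_1\circ\dots\circ\mathcal G_q$ is $(\sum_jc_j,\ m+1)$-reducible.

*Proof.* Write $m=m(|X|)$. Let $v$ be spare in a crown $(T,(B_{\tau,i}))$ of order $\sum_j c_j$ and multiplicity $m+1$. Let $V_1,\dots,V_q$ be a valid partition of $H-v$.

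Apply Lemma 5 in $H[V_j]$ to the set $T\cap V_j$, with cover $X_j=X\cap V_j$, order $c_j$ and multiplicity $m$. Denote the vectors, independent sets and crown by $\psi^j_\tau$, $A^j_{\tau,i}$ and $T_j$. The vectors $\psi^j_\tau(u)$ are defined for all $u\in T$. Put
$$F_j=\{u\in T:\ \psi^j_\tau(u)\in\operatorname{span}\psi^j_\tau(T_j)\text{ for all anchors }\tau\text{ on }X_j\text{ with }|\tau|\le c_j\}.$$
Clearly $T_j\subseteq F_j$. If $v\in F_j$, then $v$ is spare in the crown $T_j\cup\{v\}$, so $v$ can be added to $V_j$ and we are done.

Suppose instead that $v\in R:=T\setminus\bigcup_jF_j$. For an anchor $\tau$ on $X_j$ with $|\tau|\le c_j$, let $\rho_\tau$ be the rank of $\psi^j_\tau(R)$ modulo the span of $\psi^j_\tau(T_j)$. Let $\rho$ be the sum of these ranks over all $j$ and $\tau$. Since $v\in R$, we have $\rho\ge1$.

The sets $A^j_{\tau,i}\setminus T_j$ cover $R\setminus\{v\}$, and each is independent modulo the span of $\psi^j_\tau(T_j)$. Thus $|R|-1\le m\rho$.

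We claim that $|B_{\tau,i}\cap R|\ge\rho_\tau$ for all these $\tau$ and all $i$. Otherwise, some $\tau$-polynomial $f$ on $X_j$ of degree at most $c_j$ vanishes on $F_j\cup(B_{\tau,i}\cap R)$ but not at some $u\in R$. For each $l\ne j$, since $u\notin F_l$, some polynomial $g_l$ of degree at most $c_l$ vanishes on $F_l$ but not at $u$. Then $f\prod_{l\ne j}g_l$ is a $\tau$-polynomial for the original crown. It vanishes on $B_{\tau,i}$ but not at $u$, contradicting Lemma 4.

The claim gives $|R|-1\ge(m+1)\rho$, a contradiction. ∎

With the reducibility results below, this gives $O(x^{2q})$ vertices for partition into $q$ forests, bipartite graphs or chordal graphs, and $O(x^{3q})$ for planar graphs. The exponents in [1] were $2q+1$, $2q+1$, $3q+1$ and $4q+1$. We also get $O(x^{3q})$ for interval graphs and $O(x^{4q})$ for perfect graphs. All these bounds allow $k$ deletions as well.

## 3. Proof of Theorem 1(a), (b) and (d)

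In all remaining proofs of reducibility, $H$ has a vertex cover $X$ of size $x\ge1$, the vertex $v$ is spare in a crown $T$, and $H-v\in\mathcal G$. We must show $H\in\mathcal G$.

For a nondecreasing polynomial $p\ge1$, put $p^\circ(x)=\max_{1\le j\le x}\lceil p(j)/j\rceil$. Then
$$p(x)\le x\,p^\circ(x)=O(x+p(x)).$$

### Few adjacencies

We use the following replacement step from [1]. It is valid in any graph with vertex cover $X$.

> **Replacement.** If $P$ induces a graph in $\Pi$ and $u\in P\setminus X$, then $u$ satisfies an anchor $\tau$ such that $P-u+w$ induces a graph in $\Pi$ for every $w\notin P\cup X$ satisfying $\tau$.

Indeed, take the set $D$ from the definition of $c$ adjacencies. Let $\tau$ be the restriction of $a(u)$ to $D\cap X$, or to any single vertex of $X$ if $D\cap X=\emptyset$. Neither $u$ nor $w$ has a neighbour in $D\setminus X$, so they agree on $D$.

*With size bound $p$, the class is $(c,p)$-reducible.* An obstruction in $H$ must contain $v$, and it has at most $p(x)$ vertices. By Lemma 4, at least $p(x)$ other vertices satisfy the anchor supplied for $v$. One of them lies outside the obstruction and can replace $v$. This contradicts $H-v\in\mathcal G$.

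Now assume only a twin bound. Write $\mu=\mu(x)$, and let $\alpha=(2x+1)^c$, an upper bound on the number of anchors. Put
$$R=2+\lfloor\log_2(\mu\alpha)\rfloor=O(\log x).$$
*We show that multiplicity $2\mu R$ suffices.*

For each anchor $\tau$ satisfied by a vertex of $T$, and each $i$, fix $w_{\tau,i}\in B_{\tau,i}$ satisfying $\tau$. Enlarge $H$ by adding as many new twins of vertices of $T$ as needed, and call these new vertices *copies*. If $H\notin\mathcal G$, then some set $P$ inducing a graph in $\Pi$ uses only copies and vertices of $H-T$.

We eliminate the copies from $P$ in $R$ rounds. Each round has its own $2\mu$ indices $i$. In a round, process one by one the copies that belong to $P$ at its start. For a copy $u$, obtain $\tau$ by applying Replacement to the current set $P$.

- If some $w_{\tau,i}$ with an index of this round is not in $P$, replace $u$ by it.
- Otherwise, call $\tau$ *full* and replace $u$ by a new copy of $w_{\tau,1}$.

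At the end of the round, shrink $P$ to a minimal set inducing a graph in $\Pi$.

Suppose the round starts with $N$ copies. Each full anchor accounts for $2\mu$ replacements of the first kind, so at most $\min(\alpha,N/(2\mu))$ anchors are full. Every remaining copy is a copy of $w_{\tau,1}$ for a full $\tau$. After shrinking, $P$ induces an obstruction with vertex cover number at most $x$, so at most $\mu$ copies remain per full anchor. The round therefore ends with at most $\min(\mu\alpha,N/2)$ copies.

After $R$ rounds no copy remains. We never inserted $v$, so $P\subseteq V(H)\setminus\{v\}$, a contradiction. Theorem 6 now gives (a). ∎

### Low-rank adjacencies

A property $\Pi$ has *rank-$c$ adjacencies* [2] if the following holds. Suppose $F$ has vertex cover $Z$, that $D\subseteq V(F)\setminus Z$ and $v\in V(F)\setminus(D\cup Z)$, and that
$$F-D\in\Pi,\qquad \varphi_c(v)=\sum_{u\in D}\varphi_c(u)\ \text{ over }\mathbb F_2.$$
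Then $F-v-(D\setminus D')\in\Pi$ for some $D'\subseteq D$. The vectors in [2] list indicators of partial assignments rather than monomials, but they satisfy the same linear relations.

*With size bound $p$, the class is $(c+1,p^\circ)$-reducible.* Suppose $H[P]$ is an obstruction. Then $v\in P$ and $|P|\le p(x)$. The vertex $v$ satisfies $x$ anchors of size one, giving at least $p(x)$ disjoint sets $B_{\tau,i}$. One of them avoids $P$, and it contains a set $D$ with $\varphi_c(v)=\sum_{u\in D}\varphi_c(u)$. Applying the definition to $H[P\cup D]$ gives an induced member of $\Pi$ in $H-v$, a contradiction. This proves (b). ∎

### Subgraphs and minors

Suppose the forbidden subgraphs have maximum degree at most $\Delta$ and at most $h$ isolated vertices. *Then the class is $(\Delta,\Delta+h)$-reducible.*

Let $J\subseteq H$ be a forbidden subgraph. Assign to each $u\in V(J)\cap T$ the anchor "adjacent to all of $N_J(u)$". If $u$ is isolated in $J$, assign any anchor it satisfies. Each anchor is assigned at most $\Delta+h$ times, because the vertices of its support have degree at most $\Delta$ in $J$.

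By Lemma 4, we can simultaneously replace all of $V(J)\cap T$ by distinct non-spare vertices of $T$ satisfying the assigned anchors. This gives a copy of $J$ in $H-v$, a contradiction. This proves (d). Forbidding odd cycles gives the bipartite row of the table.

A graph with an $F$-minor has a subgraph of maximum degree at most $\Delta(F)$ with an $F$-minor [1, Proposition 1]. A minimal such subgraph has at most $|V(F)|$ isolated vertices. So $\mathcal F$-minor-free graphs are $(\Delta,O(1))$-reducible.

They are also $(s,O(1))$-reducible. Choose $F\in\mathcal F$ with $\mathrm{vc}(F)=s$. It is a minor of $K_{s,t}$ for $t=|V(F)|+s^2$. Take multiplicity at least $\max(t,\Delta+h)$. If a vertex of $T$ had $s$ neighbours, Lemma 4 would give $K_{s,t}\subseteq H-v$. Hence all vertices of $T$ have degree less than $s$, and the replacement above uses only anchors of size at most $s$.

For planar graphs, $s=\mathrm{vc}(K_{3,3})=3$. ∎

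### The hypothesis is strictly weaker than that of [2]

Let $\mathcal G^*$ consist of the bipartite graphs, together with the graphs whose odd girth $g$ satisfies $|V|\le3g$ and $\Delta<g$. This class is hereditary.

It is $(2,6)$-reducible. The graph $H-v$ has at least $7x$ vertices, while its cycles have length at most $2x$. So $H-v$ is bipartite, and then so is $H$ by the previous subsection.

However, $\mathcal G^*$ is not defined by any $\Pi$ with rank-$c$ adjacencies. Take an odd $g>2^{c+1}$. Let $F$ consist of a cycle $C_g$, a separate independent set $Y$ of size $g$, and vertices $v_Z$ with neighbourhood $Y\setminus Z$. Here $Z$ ranges over the subsets of a fixed $(c+1)$-subset of $Y$. Use the cover $V(C_g)\cup Y$, and let $D=\{v_Z:Z\neq\emptyset\}$.

Then $\sum_Z\varphi_c(v_Z)=0$ over $\mathbb F_2$, and $F-v_\emptyset\in\mathcal G^*$. But $v_\emptyset$ has degree $g$, so $F-D$ contains an obstruction $F[P]$, necessarily with $v_\emptyset\in P$. The graph $F[P\cup D]$ violates the definition.

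## 4. Bounded dimension: Theorem 1(c) and Theorem 2

A class containing all bipartite graphs or all split graphs has infinite dimension. Conversely, if the dimension is infinite, Ramsey's theorem gives arbitrarily large sets $Y$ as in the definition that are all independent or all cliques. Every bipartite graph, or respectively every split graph, is an induced subgraph of $H[Y\cup W]$ once $Y$ is large enough.

A family $\mathcal A\subseteq\{0,1\}^X$ *shatters* $Y$ if every assignment to $Y$ extends to a member of $\mathcal A$. Part (1) below is the standard polynomial proof of the Sauer–Shelah lemma [11].

**Lemma 8.** Suppose $\mathcal A$ shatters no set of size $d+1$.

1. The vectors $\varphi_d(a)$, $a\in\mathcal A$, are linearly independent.
2. Suppose $b\in\{0,1\}^X$ agrees on each $(d+1)$-set with some member of $\mathcal A$. If $\varphi_d(b)\in\operatorname{span}\varphi_d(\mathcal B)$ for some $\mathcal B\subseteq\mathcal A$, then $b\in\mathcal B$.

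*Proof.* Each $(d+1)$-set $Y$ has an assignment missing from $\mathcal A$. Its indicator polynomial vanishes on $\mathcal A$ and equals $\pm\prod_{y\in Y}z_y$ plus terms of lower degree. These identities reduce any multilinear polynomial, as a function on $\mathcal A$, to degree at most $d$. So every function on $\mathcal A$ has degree at most $d$, which proves (1).

For (2), the family $\mathcal A\cup\{b\}$ also shatters no $(d+1)$-set. Apply (1) to it. ∎

**Proof of Theorem 1(c).** We show that $\mathcal G$ is $(d+1,\mu^\circ)$-reducible. Let $\mathcal A=\{a(u):u\notin X,\ u\ne v\}$. Since $H-v\in\mathcal G$, this family shatters no $(d+1)$-set. By Lemma 4, $a(v)$ agrees on each $(d+1)$-set with a member of $\mathcal A$.

For each of the $x$ anchors $\tau$ of size one satisfied by $v$, and each $i$, we have $\varphi_d(v)\in\operatorname{span}\varphi_d(B_{\tau,i})$. By Lemma 8(2), each such $B_{\tau,i}$ contains a twin of $v$.

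Thus $v$ has at least $x\mu^\circ(x)\ge\mu(x)$ twins other than itself. An obstruction containing $v$ omits one of them, which can replace $v$. This would give an obstruction in $H-v$, so $H\in\mathcal G$. ∎

**Proof of Theorem 2.** Assume $k<x$, since otherwise deleting $X$ is a solution. Work over $\mathbb Q$. Successively remove sets $B_0,\dots,B_k$ from $V(G)\setminus X$, each a basis for the vectors $\varphi_{d+1}$ of the vertices still remaining. Let $U$ be the set left over. Output:

- $k$ and $G[X]$;
- the neighbourhoods of the vertices in each $B_i$;
- the integer vector $\sum_{u\in U}\varphi_d(u)$.

This takes $O(x^{d+3}+x^d\log n)$ bits. It suffices to show that two instances $G_1,G_2$ with the same output have the same answer. Identify their common parts, and call their leftover sets $U_1,U_2$.

Suppose $G_1-S\in\mathcal G$ and $|S|\le k$. Some $B_i$ avoids $S$. Restrict all neighbourhoods to $X\setminus S$, and let $\mathcal A$ be the family of restricted neighbourhoods of $B_i$. It shatters no $(d+1)$-set.

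For $u\in U_1\cup U_2$, the vector $\varphi_{d+1}(u)$ is spanned by $\varphi_{d+1}(B_i)$. Indicators of assignments to $d+1$ coordinates have degree $d+1$, so both hypotheses of Lemma 8(2) hold with $\mathcal B=\mathcal A$. The restricted neighbourhood of $u$ therefore lies in $\mathcal A$.

By Lemma 8(1), equality of the recorded sums implies that each member of $\mathcal A$ occurs equally often in $U_1$ and $U_2$. Hence
$$G_1-(S\cap X)\cong G_2-(S\cap X),$$
and $G_2$ is also a yes-instance.

Finally, $G$ has at most $x+2^x$ twin classes, so there are $2^{O(x^2)}$ candidate solutions up to exchanging twins. If $\mathcal G$ is recognizable in polynomial time and $\log_2 n\ge x^2$, we can try them all in polynomial time. If $\log_2 n<x^2$, the output already has $O(x^{d+3})$ bits. ∎

Theorem 2 applies, for example, to the class consisting of the forests and the graphs of girth $g\ge5$ with at most $2^g$ vertices. This class has no polynomial size bound or twin bound.

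## 5. The remaining rows of the table

Standard facts about these classes are in [12].

**Chordal and even-hole-free graphs are $(2,2)$-reducible.** If $v$ lies on a hole, it has two nonadjacent neighbours. Lemma 4 gives two other common neighbours of this pair outside $X$. These four vertices induce a $C_4$ in $H-v$.

**Wheel-free graphs are $(3,2)$-reducible.** As in [2], wheel-free means that every neighbourhood induces a forest. A vertex $v$ in a wheel has neighbours $y_1,y_2,y_3$ with edges $y_1y_2$ and $y_2y_3$. Lemma 4 gives two other common neighbours $w,w'$ of this triple. Then $y_1wy_3w'$ is a cycle in the neighbourhood of $y_2$ in $H-v$.

**Comparability graphs are $(2,1)$-reducible.** Orient $H-v$ transitively, and put $I=V(H)\setminus X$. By Lemma 4, each $y\in N(v)$ has a neighbour in $I\setminus\{v\}$. Since $I$ is independent, the edges between $y$ and $I\setminus\{v\}$ all enter $y$ or all leave it. Orient $yv$ the same way.

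No directed two-edge path now has both ends in $I$. So any such path containing $v$ has its other two vertices $y,z$ in $X$. By Lemma 4, some $w\in I\setminus\{v\}$ agrees with $v$ on $\{y,z\}$. Replacing $v$ by $w$ preserves the oriented graph induced on these three vertices, so transitivity holds.

**Perfect graphs are $(4,1)$-reducible over $\mathbb F_2$.** We use the parity argument of [2]. If $H$ is imperfect, then by the strong perfect graph theorem [13] there is an odd hole $v,p_1,\dots,p_\ell$ in $\widetilde H$, where $\widetilde H$ is $H$ or its complement. Here $\ell\ge4$ is even.

For $u\notin X$, let $z_i(u)$ be the indicator of $up_i\in E(H)$ in the first case, and of $up_i\notin E(H)$ in the second. If $p_i\in X$, this is the indicator of an anchor of size one. Otherwise it is constant. At least one of $p_1,p_\ell$ lies in $X$: in $H$, they are either both adjacent to $v$ or adjacent to each other. Hence
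$$f=z_1z_\ell\Big(1+\sum_{i<\ell}z_iz_{i+1}\Big)$$
is a $\tau$-polynomial for some $\tau$ of size one.

Since $f(v)=1$, Lemma 4 gives $w\notin X\cup\{v\}$ with $f(w)=1$. The vertex $w$ is not on the path $p_1\dots p_\ell$. In the first case, no path vertex is adjacent to both ends. In the second, a path vertex outside $X$ must be an end, and it is adjacent in $H$ to the other end, so $f$ vanishes there.

In $\widetilde H$, the neighbours of $w$ include both ends and cut the path into segments. The total length is odd, and $f(w)=1$ says that an even number of segments have length one. Some segment therefore has odd length at least three. With $w$ it forms an odd hole in $\widetilde H-v$, a contradiction.

The other rows follow from Theorem 1(c). In the definition of dimension, call $N(w)\cap Y$ the *trace* of $w$.

**AT-free graphs and subclasses.** Suppose $|Y|=3$ and all traces occur. The three vertices with singleton traces form an asteroidal triple in $H[Y\cup W]$: connect each pair through the vertex with the corresponding two-element trace. So the dimension is at most 2.

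An obstruction to being AT-free is covered by three induced paths, each containing at most two pairwise twins. So $\mu=6$ suffices. It also suffices for interval graphs, which are exactly the chordal AT-free graphs. Permutation and cocomparability graphs are AT-free and closed under adding twins.

**Circular-arc graphs.** The arcs of $W$ are disjoint and cyclically ordered, and each arc of $Y$ meets a consecutive block of them. So there are at most $2|Y|$ traces when $Y\neq\emptyset$, and the dimension is at most 2.

Suppose an obstruction $F$ has at least $2\,\mathrm{vc}(F)+2$ pairwise twins, with neighbourhood $N$. A minimum vertex cover misses one of them, so $|N|\le\mathrm{vc}(F)$. Delete one twin and take a model with arcs of positive length. Some remaining twin's arc contains no endpoint of an arc of $N$, so it lies inside all those arcs. Splitting it into two disjoint arcs gives a model of $F$, a contradiction. So $\mu(x)=2x+1$ suffices.

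**Circle graphs.** They are closed under adding twins. Suppose $|Y|=4$, and fix one of the eight endpoints of its chords. Each chord of $W$ splits these endpoints into two sides, and the split determines its trace. The chords of $W$ do not cross, so the sides avoiding the fixed endpoint form a laminar family on seven points. Such a family has at most $14<16$ members, including the empty set. So the dimension is at most 3.

This completes the proof of Theorem 1. ∎

## 6. The lower bound: proof of Theorem 3

Assume $\varepsilon<1$, and put $D=c+1-\varepsilon/2$. We use the following criterion [14], which builds on [15]. Suppose that any $r$ instances of an NP-hard problem, of size at most $n$ and equivalent under a polynomial equivalence relation, can be combined in polynomial time into one instance representing their OR, with parameter $r^{1/D+o(1)}n^{O(1)}$. Then a compression with exponent smaller than $D$ implies $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

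The source problem is Vertex Cover, with budget $\kappa$, on graphs whose vertices are partitioned into an independent set $Y$ and a set $M$ inducing a perfect matching. It is NP-hard, because subdividing an edge twice raises the vertex cover number by exactly one [16]. We combine instances with the same $y=|Y|$, the same $n=|Y|+|M|$, and the same $\kappa\le n$.

### Indexing the instances

As in [15], we use Behrend's construction [17]. For every $\delta>0$ there are arbitrarily large $t$ and sets $S\subseteq[t]$, with $|S|\ge t^{1-\delta}$, in which
$$s_1+\dots+s_c=c\,s_0$$
forces $s_0=\dots=s_c$.

To see this, consider the $e$-digit numbers in base $cR$ with all digits below $R$. Keep those whose digit vectors have the most common Euclidean norm. There are at least $R^{e-2}/e$ of them. No carries occur in the equation, so strict convexity forces equality. Shift the set by one, put $t=(cR)^e$, and take first $e$ and then $R$ large.

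Put $\Sigma=[t]^{c-1}\times S\times[t]$. Fix $t$ and $S$, depending only on $c$ and $\varepsilon$, so that $2ct\le|\Sigma|^{1/D}$. Let $L\ge1$ be minimal with $|\Sigma|^L\ge r$. After repeating instances, index them by $\omega\in\Sigma^L$. Write
$$\omega=(J,s,j),\qquad J=(J_1,\dots,J_{c-1}),\qquad J_h,j\in[t]^L,\quad s\in S^L.$$
Define vectors in $[2ct]^L$ by
$$\pi_h(J,s)=J_h+s\quad(h<c),\qquad \pi_c(J,s)=J_1+\dots+J_{c-1}+cs.$$
Each map $\pi_h(J,\cdot)$ is injective in every coordinate. Moreover,
$$\pi_h(J',s')\in\pi_h(J,S^L)\text{ for all }h\in[c]\quad\Longrightarrow\quad J'=J.\tag{$*$}$$
Indeed, if $\pi_h(J',s')=\pi_h(J,s^{(h)})$ for all $h$, then $s^{(1)}+\dots+s^{(c-1)}+s'=c\,s^{(c)}$. So all these vectors are equal, and $J'=J$.

### Construction

We first create vertex sets called *slots*. Each has a colour in $[2c]$ and is *available* for certain indices $\omega=(J,s,j)$. To *join* two sets is to add all edges between them.

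1. **Test slots.** For $h\in[c]$, $p\in[2ct]^L$ and $b\in[L]$, create an independent set $K(h,p,b)$ of size $n+1$ and colour $h$. It is available when $p\in\pi_h(J,S^L)$ and $p_b\ne\pi_h(J,s)_b$. Join test slots of different colours.

2. **Address and data slots.** For $h\in[c-1]$ and $p\in[t]^L$, create an independent set $A(h,p)$ of size $n+1$ and colour $c+h$, available when $p=J_h$. For $p\in[t]^L$, create a copy $M_p$ of the matching, of colour $2c$, available when $p=j$. Join any two slots from this step that have different colours.

3. **Groups.** For each $(J,s)$, create a copy $Y_{J,s}$ of $Y$. Join it to all slots $K(h,\pi_h(J,s),b)$ and all slots $A(h,J_h)$. For every $j$, connect it to $M_j$ as in instance $(J,s,j)$.

Every $\omega$ has exactly $cL(|S|-1)|S|^{L-1}$ available test slots, $c-1$ available address slots, and one available data slot. So the number $u$ of vertices in unavailable slots does not depend on $\omega$. Put
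$$k_1=u+(|S|^L-1)y+\kappa,\qquad k=L(|\Sigma|-1)(k_1+1)+k_1.$$

4. **Selectors.** For each $b\in[L]$, create a complete multipartite graph with parts $Q(b,\sigma)$, $\sigma\in\Sigma$, each of size $k_1+1$. The indices for which a given slot is available form a product $\Sigma_1\times\dots\times\Sigma_L$, since every condition above is coordinatewise. Join that slot to $Q(b,\sigma)$ whenever $\sigma\notin\Sigma_b$.

5. **Guards.** For each colour, create a complete $(c-1)$-partite graph with parts of size $k+1$. Join it to all selectors and to all slots of that colour.

The vertices outside the groups form a vertex cover $X$, and
$$|X|+k=O\big((2ct)^LL^2n\big)\le r^{1/D+o(1)}\cdot O(n).$$
The construction takes polynomial time. It remains to show that it represents the OR of the inputs.

### A yes-instance gives a solution

Suppose instance $\omega=(J,s,j)$ has a vertex cover of size at most $\kappa$. Delete:

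- every $Q(b,\sigma)$ with $\sigma\ne\omega_b$;
- every unavailable slot;
- every $Y_{J,s'}$ with $s'\ne s$;
- that vertex cover, inside $Y_{J,s}\cup M_j$.

This deletes at most $k$ vertices.

The surviving selectors, together with the surviving slot vertices of any one colour, form an independent set. So a clique meeting a guard has at most $c$ vertices. Surviving selectors are adjacent only to guards.

Any remaining $K_{c+1}$ must therefore consist of a vertex in some group $Y_{J',s'}$ and $c$ slot vertices of distinct colours. These slot vertices all come from step 1 or all come from step 2.

In the first case, availability and $(*)$ give $J'=J$, and availability then gives $s'\ne s$. That group was deleted.

In the second case, the address slots give $J'=J$. Since the group vertex survives, $s'=s$. The clique then contains an edge between $Y_{J,s}$ and $M_j$, but all such edges were covered. So no $K_{c+1}$ remains.

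### A solution gives a yes-instance

Suppose at most $k$ deletions destroy all copies of $K_{c+1}$. Every guard retains a $K_{c-1}$. Hence no edge survives within the selectors, or between a selector and a slot.

For each $b$, at most one part $Q(b,\sigma)$ has a survivor. The budget does not permit deleting a further whole part, so exactly one does. These parts define an index $\omega=(J,s,j)$. Every unavailable slot is joined to a surviving selector and must be deleted entirely. This leaves at most
$$(|S|^L-1)y+\kappa$$
deletions for the groups and the available slots.

For each $s'\ne s$, choose $b$ with $s'_b\ne s_b$. The group $Y_{J,s'}$ and the available slots $K(h,\pi_h(J,s'),b)$, $h\in[c]$, form a complete $(c+1)$-partite graph with parts of size at least $y$. One whole part must be deleted. By injectivity of the maps $\pi_h(J,\cdot)$, these graphs are disjoint for different $s'$.

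At most $\kappa\le n$ deletions remain, so every available address slot has a survivor. One survivor from each gives a $K_{c-1}$ joined to $Y_{J,s}\cup M_j$. The deleted vertices of $Y_{J,s}\cup M_j$ therefore form a vertex cover of instance $\omega$, of size at most $\kappa$.

Since $c+1-\varepsilon<D$, the criterion proves Theorem 3. ∎
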